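# Schurian-finiteness of blocks of Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebra is Schurian-finite if, up to isomorphism, it has only finitely many modules whose endomorphisms are scalars. We classify the Schurian-finite blocks of Ariki–Koike algebras of arbitrary level, in every characteristic, when the quantum characteristic $e$ is at least $5$ or is infinite. For core blocks the classification holds for all $e\ge3$. It includes blocks whose quivers have types $E_6$ and $E_7$.

## 1 Introduction

Fix an algebraically closed field $\mathbb F$ of characteristic $p\ge0$. A module is *Schurian* when its endomorphism ring is $\mathbb F$, and an algebra is *Schurian-finite* when it has finitely many such modules up to isomorphism. This property is equivalent to $\tau$-tilting finiteness [DIJ].

Ariki, Lyle and Speyer [ALS, LS] proved that, for $e\ge3$, a block of a type $A$ Hecke algebra is Schurian-finite only in weights $0$ and $1$. With Wang they went on to type $B$, that is, to level two [ALSW]. For $e\ge4$ they left open families of defects $3$ and $4$, and conjectured that these are Schurian-infinite. In arbitrary level the representation type of blocks is known [ASW]. Here we determine their Schurian-finiteness.

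Consider an Ariki–Koike algebra of level $\ell$, with parameter $q$ of multiplicative order $e\ge3$ and cyclotomic parameters $q^{\kappa_1},\dots,q^{\kappa_\ell}$. Its blocks $B(\Lambda,\mu)$ are indexed by weights $\mu$ of the integrable module $V(\Lambda)$, where $\Lambda=\sum\Lambda_{\kappa_s}$. Write the dominant conjugate of $\mu$ as $\mu^+=\Lambda-\sum b_i\alpha_i$, and call $\min b_i$ the *depth*. The *core blocks* are those of depth $0$. If $e=\infty$, every block is a core block.

Let $r=(r_1,\dots,r_\ell)$ and $c=(c_1,\dots,c_N)$ be the row and column sums of a $0/1$ matrix. Let $B(r;c)$ be the cyclotomic KLR algebra of type $A_{N-1}$ attached to the weight $c$ of the $\mathfrak{gl}_N$-module of highest weight $\sum\varpi_{r_s}$. Put
$$w_k=\#\{s:r_s=k\},\qquad R=\{k:w_k>0\},\qquad b_k=\sum_s\min(r_s,k)-(\text{sum of the $k$ largest }c_j).$$
Call $B(r;c)$ *primitive* if $R\subseteq[1,N-1]$ and $b_1,\dots,b_{N-1}>0$. Every core block is Morita equivalent to a tensor product of primitive blocks, its *components* (Lemma 2.2).

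The *reversal* of $B(r;c)$ is obtained by reversing $c$. Its *dual* has row sums $N-r_s$ and column sums $\ell-c_j$. Its *word* is obtained from $c$ by writing $x$ for the two largest entries and $a$ for the others.

**Theorem A.** *Let $e\ge3$. A primitive block is Schurian-finite if and only if, up to duality and reversal, one of the following holds.*

- *(a) $R=\{1\}$.*
- *(b) $N\ge3$, $R=\{1,N-1\}$, and one of $w_1,w_{N-1},b_1,\dots,b_{N-1}$ equals $1$.*
- *(c) $2\in R\subseteq\{1,2\}$, and $b_1=1$ or $w_2=1$.*
- *(d) $N\ge4$, $R\subseteq\{1,2,3\}$, $b_2=1$, and either the word is $xa^{N-2}x$, $xaxa$ or $xaaxa$, or it is $xaaaxa$ and $w_2=0$.*

*A core block is Schurian-finite if and only if all its components are, and at most one of them is not of type (a).*

**Theorem B.** *Let $5\le e<\infty$. A block of positive depth is Schurian-finite if and only if $\Lambda=\ell\Lambda_i$ for some $i$ and $\mu^+=\Lambda-\delta$.*

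The answer is thus independent of $p$. The sporadic words in (d) give quivers of types $D_4$, $D_5$, $E_6$ and $E_7$. In level two the theorems specialise as follows.

**Corollary C.** *Let $e\ge5$. A level two block is Schurian-finite if and only if it has defect at most $1$, or it has defect $2$ and $\kappa_1\equiv\kappa_2 \pmod e$.*

This settles the open families of [ALSW] for $e\ge5$, as predicted there. It also shows that the defect $2$ blocks with equal parameters must be excepted from the statements for $e\geq4$ as they are worded in the introduction of [ALSW]. No result of that paper is used below.

For $e=3$ and $e=4$ we decide every block of depth other than $1$, but we do not classify the blocks of depth $1$. We do not treat $e=2$ or $q=1$.

Section 2 collects reductions coming from the categorical action. In Section 3.1 we show, by deforming the parameters, that Schurian-infiniteness is preserved when labels $(\Lambda,\mu)$ are added. Sections 3.2 and 3.3 prove the two directions of Theorem A, and Section 3.4 proves Theorem B.

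## 2 Background

The block $B(\Lambda,\Lambda-\beta)$ is the cyclotomic KLR algebra $\mathscr R^\Lambda(\beta)$ [BK1]. It is graded symmetric of degree $2d$, where $d=(\Lambda,\beta)-\frac12(\beta,\beta)$ is the *defect* [EM]. The functors $e_i,f_i$ categorify $V(\Lambda)$ [BK2, KK]. The *character* of a projective module is the sum of the multipartitions in a Specht filtration, and $e_i,f_i$ act on it by removing and adding $i$-nodes.

For $B(r;c)$, the multipartitions are the $0/1$ matrices with margins $r$ and $c$, and $f_i$ moves an entry from column $i$ to column $i+1$. We view a row as a set of columns and a column as a set of rows. Reversal is a Morita equivalence, because the Rickard complex of the longest element is $t$-exact up to shift [HLLY]. Reversal followed by duality is the diagram automorphism.

The *slack* of a set $Y$ of columns is $\sigma(Y)=\sum_s\min(r_s,|Y|)-\sum_{j\in Y}c_j$. Thus $b_k$ is the least slack of a $k$-set. With $b_0=b_N=0$ we have
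$$2b_k-b_{k-1}-b_{k+1}\le w_k. \tag{2.1}$$
In particular $b$ is convex away from $R$.

Schurian-finiteness passes to quotients and to idempotent truncations. Central nilpotent elements annihilate Schurian modules (compare [EJR]).

Join two distinct simple modules if $\operatorname{Ext}^1$ between them is non-zero; this relation is symmetric. If the resulting graph contains a square or a non-Dynkin tree, the block is Schurian-infinite, because its basic algebra maps onto the path algebra of a bipartite orientation of that subgraph.

When $p=0$, the graded Cartan matrix is congruent to the identity modulo $v\mathbb N[v]$ [BK2]. So two simple modules are joined whenever their Cartan entry has a term in $v^1$. We then speak of an *edge*.

Call a multipartition *nested at $i$* if it has no addable $i$-node or no removable $i$-node. The reflection $s_i$ then acts on it by exchanging two runners of the abacus.

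**Lemma 2.1** [CR]**.** *If $n=\langle h_i,\mu\rangle\ge0$, then $f_i^{(n)}$ is an equivalence from the $B(\Lambda,\mu)$-modules killed by $e_i$ to the $B(\Lambda,s_i\mu)$-modules killed by $f_i$. In particular, if a set $X$ of multipartitions stays nested along a sequence of simple reflections, then $\operatorname{Ext}^1$ between composition factors of the Specht modules indexed by $X$ is unchanged along the sequence.*

The next lemma is a form of Scopes equivalence; see also [LQT].

**Lemma 2.2.** *Let $J$ be a set of residues such that $\mu^++\gamma$ is not a weight for any positive real root $\gamma$ not supported on $J$. Then $B(\Lambda,\mu)$ is Morita equivalent to $B(\Lambda,u\mu^+)$ for some $u\in W_J$.*

*Proof.* Write $\mu=wu\mu^+$ with $u\in W_J$ and $w$ minimal in $wW_J$. Suppose $w=s_iw'$ with $w'$ shorter. Then $(w'u)^{-1}\alpha_i$ is a positive root not supported on $J$, so $w'u\mu^++\alpha_i$ is not a weight. Lemma 2.1 therefore applies to the whole block, and we conclude by induction. ∎

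For a core block take $J=\{i:b_i>0\}$. The connected components of $J$ are paths, and they give the components of the block.

The following is a special case of Rouquier's description of isotypic categorifications [R]. We include a proof.

**Lemma 2.3.** *Let $J$ be a proper set of residues, and suppose that $B_0=\mathscr R^\Lambda(\beta_0)$ is killed by $e_j$ for all $j\in J$. Let $\nu$ be the restriction of $\Lambda-\beta_0$ to $J$, and let $\gamma$ be supported on $J$. Put $B=\mathscr R^\Lambda(\beta_0+\gamma)$ and $\varepsilon=e(\beta_0,\gamma)$, and let $Z_+$ be the positive-degree part of the centre of $B_0$. Then*
$$\varepsilon B\varepsilon/(Z_+)\cong B_0/(Z_+)\otimes\mathscr R^\nu(\gamma).$$
*The graded Cartan matrix of $\varepsilon B\varepsilon$ is the tensor product of those of $B_0$ and $\mathscr R^\nu(\gamma)$.*

*Proof.* A diagram that exchanges strands between the two groups passes through an idempotent of $B_0$ ending in a letter of $J$, so it vanishes. Hence $B_0\otimes\mathscr R(\gamma)$ maps onto $\varepsilon B\varepsilon$.

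By [KK], $e_jf_jB_0$ is free over $B_0$ on the first $\nu_j$ powers of the last dot. That dot therefore satisfies a monic equation of degree $\nu_j$ whose other coefficients lie in $Z_+$. This gives a surjection from the right side of the claimed isomorphism to the left side. By Nakayama's lemma, $\varepsilon B\varepsilon$ is generated over $B_0$ by $\dim\mathscr R^\nu(\gamma)$ elements.

The classes of projective $B_0$-modules are highest weight vectors for $J$. The Shapovalov form then gives the Cartan matrix, and shows that $\dim\varepsilon B\varepsilon=\dim B_0\cdot\dim\mathscr R^\nu(\gamma)$. So $\varepsilon B\varepsilon$ is free on these generators, and the surjection is bijective. ∎

Two consequences will be used repeatedly. Each of the following operations takes a Schurian-finite block $B(r;c)$ to a Schurian-finite block.

- *Merging* two adjacent columns, provided that the resulting block is non-zero. Here $B_0$ has column sums $c_j+c_{j+1},0$ in these places, and $J=\{j\}$. An empty column can be removed by Lemma 2.1.
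- *Deleting* the first or last column $j$, shortening the $c_j$ longest rows, and discarding empty and full rows. Here $J$ acts on the other columns, and $B_0$ has the most dominant weight possible on them.

After a deletion, the slack of $Y$ is $\min(\sigma(Y),\sigma(Y\cup\{j\}))$. So deletion preserves primitivity.

Deletion takes any primitive level two block with $N\ge3$ down to $B((2,1);1^3)$, which is the Brauer line with two simple modules. By Lemma 2.3, all these blocks therefore contain an edge.

**Lemma 2.4.** *Let $\Lambda=\Lambda'+\Lambda''$, and let $\mu',\mu''$ be dominant weights of $V(\Lambda'),V(\Lambda'')$ with $\mu^+\le\mu'+\mu''$. Then $\mu$ is the sum of a weight of $V(\mu')$ and a weight of $V(\mu'')$.*

*Proof.* The weight $\mu$ occurs in $V(\mu'+\mu'')\subseteq V(\mu')\otimes V(\mu'')$. ∎

Finally, we need three facts about modules that are stable for a linear form $\theta$ on the Grothendieck group $G_0$ [DIJ, BST, Y].

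1. For a Schurian-finite algebra, the cones of finitely many two-term presilting complexes cover the space of all $\theta$.
2. For $\theta$ in the relative interior of the cone of a two-term presilting complex, the $\theta$-stable modules are finite in number and depend only on the complex.
3. A Schurian-infinite algebra has infinitely many modules that are stable for some $\theta$.

## 3 Main Results

### 3.1 Deforming the parameters

Let $\mathcal O$ be a complete discrete valuation ring with residue field $\mathbb F$, and let $\mathbb K$ be an algebraic closure of its fraction field. Let $\mathbf A$ be an $\mathcal O$-algebra that is free of finite rank, with decomposition map $\operatorname{dec}\colon G_0(\mathbb K\mathbf A)\to G_0(\mathbb F\mathbf A)$. The lifting of silting complexes used in the next proof is well known [E, Ki].

**Lemma 3.1.** *If $\mathbb F\mathbf A$ is Schurian-finite, then only finitely many $\mathbb K\mathbf A$-modules are stable for a form of the shape $\theta\circ\operatorname{dec}$.*

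*Proof.* Lift each indecomposable two-term presilting complex of $\mathbb F\mathbf A$ to $\mathbf A$. The presilting condition says that a certain linear map is surjective. By Nakayama's lemma, presilting direct sums therefore stay presilting over $\mathbf A$, and hence over $\mathbb K\mathbf A$. By fact 1, all the forms $\theta\circ\operatorname{dec}$ lie in the cones of finitely many presilting complexes. Now apply fact 2. ∎

**Corollary 3.2.** *Suppose that $\mathbb K\mathbf A$ has a Schurian-infinite quotient on whose Grothendieck group $\operatorname{dec}$ is injective. Then $\mathbb F\mathbf A$ is Schurian-infinite. In particular, a block that is Schurian-infinite in characteristic $0$ is Schurian-infinite in characteristic $p$.*

*Proof.* The first statement follows from fact 3 and Lemma 3.1. For the second, let $\mathcal O$ be the Witt ring. The formal characters of simple modules are linearly independent and are preserved by reduction, so $\operatorname{dec}$ is injective. ∎

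We may therefore assume that $p=0$ whenever we look for edges.

**Theorem 3.3.** *Let $B'=B(\Lambda',\mu')$ and $B''=B(\Lambda'',\mu'')$ be blocks. Then $B(\Lambda'+\Lambda'',\mu'+\mu'')$ is Schurian-infinite in each of the following cases.*

- *(i) $B'$ is Schurian-infinite.*
- *(ii) Both $B'$ and $B''$ have at least two simple modules.*

*Proof.* Take $\mathcal O=\mathbb F[[z]]$, and multiply the cyclotomic parameters belonging to $\Lambda''$ by $1+z$. By the Dipper–Mathas theorem [DM], one block of the generic fibre is Morita equivalent to $\mathbb K B'\otimes\mathbb K B''$, compatibly with Specht modules. Comparing formal characters of Specht modules gives $\operatorname{dec}[L\boxtimes M]=[L][M]$, the induction product for affine Hecke algebras.

Fix a sequence $i_1,i_2,\dots$ in which every residue occurs infinitely often. The *string* of a non-zero module records the largest power of $e_{i_1}$ that does not kill it, then the largest power of $e_{i_2}$ that does not kill the result, and so on. Order strings lexicographically. Strings are additive under induction, by the shuffle lemma. The string of a module is the largest string of a composition factor, and distinct simple modules have distinct strings [GV].

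It follows that multiplication by the class of a simple module is injective. Now (i) follows from Corollary 3.2, applied to the tensor product of $B'$ with a simple quotient of $B''$.

For (ii), choose joined simple modules $L_1,L_2$ of $B'$ and $M_1,M_2$ of $B''$, with $L_1$ and $M_1$ having the larger strings. Put $X_{ij}=[L_i][M_j]$. The four modules $L_i\boxtimes M_j$ form a square. So there is a one-parameter family of indecomposable modules with head $L_1\boxtimes M_1\oplus L_2\boxtimes M_2$ and socle $L_1\boxtimes M_2\oplus L_2\boxtimes M_1$. They are all $\theta\circ\operatorname{dec}$-stable provided that
$$\theta(X_{11}),\theta(X_{22})>0,\qquad\theta(X_{12}),\theta(X_{21})<0,\qquad\textstyle\sum\theta(X_{ij})=0.$$

The constituent of $X_{11}$ with largest string occurs in no other $X_{ij}$. Those of $X_{12}$ and $X_{21}$ do not occur in $X_{22}$. Let $\theta$ be $1$ on the constituents of $X_{22}$, and sufficiently negative on the leading constituents of $X_{12}$ and $X_{21}$. Choose its value on the leading constituent of $X_{11}$ so that the sum is zero, and let it vanish on all other simple modules. Lemma 3.1 completes the proof. ∎

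We call $B'$ a *divisor* of $B(\Lambda'+\Lambda'',\mu'+\mu'')$. Divisors of Schurian-finite blocks are thus Schurian-finite.

### 3.2 When a core block is Schurian-finite

Let $B=B(r;c)$ have defect $d$. Put $S=\mathbb F[z]$ with $\deg z=2$, and choose distinct scalar multiples $z_1,\dots,z_\ell$ of $z$. Deform the cyclotomic polynomial at $i$ to $\prod_{r_s=i}(u-z_s)$. By [EM], the resulting graded algebra $\mathbf B$ has these properties:

- It is free over $S$.
- It is generically split semisimple, with simple modules indexed by the matrices.
- It is cellular for the dominance order and for its opposite.

Symmetric polynomials in the dots are central. They give the coefficients of $\prod_{s\in Y}(u-z_s)$ for every column $Y$, regarded as functions of the matrix. For a set $\Omega$ of matrices, let $Z(\Omega)$ be the $S$-algebra of functions $\Omega\to S$ that these coefficients generate.

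After choosing any order of the rows, we order matrices by comparing the partitions of their first differing rows lexicographically. This refines dominance, and a row becomes larger when its entries move right. The least and greatest matrices in the character of an indecomposable projective are its *extreme* matrices. By cellularity, different indecomposable projectives have different least matrices and different greatest matrices.

Call $\Omega$ a *tower of dimension $D$* if it is parametrised by successive free choices of sets of rows $I_t\subseteq U_t$, subject to the following conditions.

- The sizes $|I_t|$ and $|U_t|$ are constant, and $D=\sum|I_t|(|U_t|-|I_t|)$.
- Each $U_t$ is an integer combination of earlier choices and fixed sets.
- The $I_t$ and the columns are integer combinations of each other and of fixed sets.

Then $Z(\Omega)$ is the equivariant cohomology ring of a tower of Grassmann bundles. It is Gorenstein, and free over $S$ of rank $|\Omega|$, with graded rank symmetric about degree $D$. Such rings describe the arc algebras in [SW], and the argument below is modelled on that picture.

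Suppose that a projective module has multiplicity-free character, supported on a tower $\Omega$ of dimension $d$. Its endomorphism ring over $\mathbf B$ contains $Z(\Omega)$. Both rings are free of the same rank, with graded ranks symmetric about $d$. The determinant of the inclusion thus has degree $0$, so
$$\text{the endomorphism ring equals }Z(\Omega),\text{ and the projective is indecomposable.}\tag{3.1}$$

**Proposition 3.4.** *Suppose that the indecomposable projectives of $B$ have multiplicity-free characters, with supports $\Omega_j$ indexed by the vertices of a tree $T$. Give the edges of $T$ positive lengths, and let $\rho(j,k)$ be the resulting distance. Assume the following.*

1. *For each matrix $A$, the vertices $j$ with $A\in\Omega_j$ form a subtree.*
2. *With at most one exception, each $\Omega_j$ is a tower of dimension $d$. For $j\ne k$, the set $\Omega_{jk}=\Omega_j\cap\Omega_k$ is empty or is a tower of dimension $d-\rho(j,k)$.*
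3. *The ends of each edge can be named $j,k$ so that $\Omega_j$ is a tower and contains an extreme matrix of $\Omega_k$, for some order of the rows.*

*Then $B$ is Schurian-finite if and only if $T$ is a Dynkin diagram.*

*Proof.* Choose corresponding homogeneous idempotents $\varepsilon_j\in\mathbf B$, and put $H_{jk}=\varepsilon_j\mathbf B\varepsilon_k$. Let $\Omega_j$ be a tower, so that $H_{jj}=Z(\Omega_j)$ by (3.1), and let $\Omega_{jk}\neq\varnothing$. The functions in $H_{jj}$ that vanish outside $\Omega_{jk}$ form the ideal $\operatorname{Hom}_{H_{jj}}(Z(\Omega_{jk}),H_{jj})$. By Gorenstein duality this ideal is free of rank one over $Z(\Omega_{jk})$. Its generator $\xi$ has degree $2\rho(j,k)$ and is nowhere zero on $\Omega_{jk}$.

First let $j,k$ be as in condition 3, and let $A\in\Omega_j$ be the extreme matrix of $\Omega_k$. For the appropriate cellular structure, both $\varepsilon_k$ and $\xi$ lie in the cell ideal of $A$. In the cell layer of $A$, the four pieces cut out by $\varepsilon_j$ and $\varepsilon_k$ are free of rank one. Lift generators of the two off-diagonal pieces to homogeneous elements $a\in H_{jk}$ and $a'\in H_{kj}$. Since the idempotent $\varepsilon_k$ generates its own piece, $aa'$ generates the $(j,j)$ piece. So $(aa')(A)$ divides $\xi(A)$. But $aa'\in\xi H_{jj}$, and hence $aa'$ is a non-zero scalar multiple of $\xi$.

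Now let $j,k$ be distinct, with $\Omega_j$ a tower and $\Omega_{jk}\ne\varnothing$. Let $a$ and $a'$ be the products of the above elements along the path between $j$ and $k$, in the two directions. Then $aa'$ has degree $2\rho(j,k)$, and by condition 1 it is nowhere zero on $\Omega_{jk}$. So again it is a scalar multiple of $\xi$. For $m\in H_{jk}$ we get $ma'=haa'$ for some $h\in H_{jj}$, whence $m=ha$. Thus $H_{jk}=H_{jj}a$, and similarly $H_{kj}=a'H_{jj}$.

Let $k$ be the exceptional vertex, if there is one, and let $h\in H_{kk}$. For each neighbour $j$ we have $ah\in H_{jj}a$, so $h$ agrees on $\Omega_{jk}$ with an element of $H_{jj}$. The rings of two adjacent towers have the same restriction to their intersection, so we can continue to extend $h$ along the tree. By condition 1 the result is a well-defined function on all matrices, that is, a central element. So the centre maps onto every diagonal ring $H_{jj}$.

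Modulo central elements of positive degree, the basic algebra of $B$ is therefore generated by one pair of opposite arrows for each edge of $T$, and both products of each pair vanish. It is thus a quotient of the preprojective algebra of $T$, which is Schurian-finite when $T$ is Dynkin [M]. Conversely, the graph of joined simple modules is a connected spanning subgraph of $T$, so it equals $T$. If $T$ is not Dynkin, then $B$ is Schurian-infinite. ∎

Suppose that all matrices of a block have the same rows up to order. Then all its Specht modules have the same class, so they are simple, and the sum of all the matrices is a projective character. We call such a block *flat*. Blocks of type (a) are flat, and they are Morita equivalent to commutative local algebras by (3.1).

**Proposition 3.5.** *Blocks of type (b) are Schurian-finite.*

*Proof.* Call rows of size $1$ short and rows of size $N-1$ long. In any matrix, pair off short rows containing a column with long rows missing the same column. The maximal number of such pairs is $\min(w_1,w_{N-1},b_1,\dots,b_{N-1})=1$. Call the column of the pair the *type* of the matrix. Counting tableaux gives $N-1$ simple modules.

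For $1\le k<N$, let $\Omega_k$ consist of the matrices of types $k$ and $k+1$. Moving as many entries as possible from column $k+1$ to column $k$ gives a flat block. Applying a divided power of $f_k$ to its projective gives the character $\sum_{A\in\Omega_k}A$.

The set $\Omega_k$ is a tower of dimension $d$. One chooses the columns other than $k,k+1$, and then divides the rows having exactly one entry in these two columns. So we have found all the indecomposable projectives. The matrices of a single type also form a tower. With short rows first, the greatest matrix of $\Omega_k$ has type $k+1$. Proposition 3.4 now applies, with $T$ a path. ∎

Now let $B$ be primitive, with $N\ge4$, $R\subseteq\{1,2,3\}$ and $b_2=1$. Let $x,y$ be the two largest columns, and call the other $m=N-2$ columns *small*. Every matrix has exactly one *exceptional* row, which has one of the forms
$$\{a\},\quad\{x,a\},\quad\{y,a\},\quad\{x,a,a'\},\quad\{y,a,a'\},$$
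with $a,a'$ small. The other rows have the forms $\{x\}$, $\{y\}$, $\{x,y\}$ and $\{x,y,a\}$.

Write $c_x=w_2+w_3+g$ and $c_y=w_2+w_3+g'$. Then $g,g'\ge0$ and $g+g'+1=w_1$, and the small column sums add up to $w_3+1$. The defect is $d=gg'+g+g'+w_2+\sum c_ic_j$, the sum being over pairs of small columns.

Counting semistandard tableaux for the dominant weight gives $2m$ simple modules if $w_2>0$, and $2m-1$ if $w_2=0$. Indeed, the letters $1$ and $2$ fill the first two rows except for one box, which lies in either of them.

Let $I,J$ be disjoint sets of small columns, let $L$ consist of the remaining small columns, and let $\sigma_1,\sigma_2\in\{0,1\}$. Let $\Omega(I,J,\sigma_1,\sigma_2)$ be the set of matrices whose exceptional row has one of the following forms, with $i\in I$ and $j\in J$:

- $\{x,i,j\}$;
- $\{i\}$, allowed if $\sigma_1=1$;
- $\{x,i\}$, allowed if $\sigma_2=1$.

If non-empty, this set is a tower. One chooses in turn the rows $\{x\}$, the small columns outside $I$, the exceptional row, and the columns in $I$. Writing $c(L)=\sum_{j\in L}c_j$, its dimension is
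$$d-c(L)-(1-\sigma_1)(g'+1)-(1-\sigma_2)w_2.\tag{3.2}$$
Define $\Omega'$ by interchanging $x$ and $y$, and put $E(I)=\Omega(I,I^c,1,1)$ and $F(I)=\Omega'(I,I^c,1,1)$.

Suppose that $I$ is an interval of columns adjacent to $y$. Then $E(I)$ is the character of a projective module. To see this, start from the flat block in which $y$ has sum $c_y+1$, the column of $I$ next to $y$ has sum $c(I)-1$, and the rest of $I$ is empty. Move one entry from $y$ to that column, and then use divided powers to fill the empty columns. Each matrix of $E(I)$ arises exactly once. By (3.1) and (3.2), this projective is indecomposable. The same holds for $F(I)$ when $I$ is adjacent to $x$.

**Proposition 3.6.** *In this situation, a block with word $xa^mx$ is Schurian-finite. A block with word $xa^nxa$, where $n\geq1$, is Schurian-finite if and only if $n\le2$, or $n=3$ and $w_2=0$.*

*Proof.* Name the columns $x,a_1,\dots,a_n,y,a_*$, with $a_*$ absent in the first case. Write $c_k$ and $c_*$ for the sums of the small columns. Put
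$$E_k=E(\{a_k,\dots,a_n\}),\qquad F_k=F(\{a_1,\dots,a_k\}),\qquad E_*=E(\{a_*\}).$$
Let $C$ be the set of matrices whose exceptional row is one of
$$\{a_i\},\quad\{y,a_i\},\quad\{x,a_i,a_*\},\quad\{x,a_*\},\quad\{y,a_*\}\qquad(1\le i\le n).$$
Note that $C=E_1$ if $w_2=0$, and that $C=F_n$ if $a_*$ is absent. In those cases we have already found all the indecomposable projectives.

Otherwise exactly one is missing. In the block with column order $x,a_1,\dots,a_n,a_*,y$, take the projective $F(I)$ with $I$ consisting of all small columns. Apply the divided power that exchanges the last two column sums. A matrix in which $a_*\subseteq y$ has a single preimage, obtained by swapping these columns. A matrix in $E_*$ has one preimage in $F(I)$ for each of its rows $\{y\}$. So the resulting character is $C+g'E_*$.

No $E_k$ or $F_k$ is contained in its support. The missing projective therefore has character $C+tE_*$ for some $t\ge0$. If $t>0$, then with rows of size $1$ first it has the same greatest matrix as $E_*$, which is impossible. Hence its character is $C$.

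Let $T$ be the path $E_n,\dots,E_1,C,F_n,\dots,F_1$, with $E_*$ attached to $C$ when $a_*$ is present, and with equal vertices identified. Give its edges the following lengths.

| edge | $E_{k+1}E_k$ | $E_1C$ | $CF_n$ | $F_kF_{k-1}$ | $CE_*$ |
|---|---|---|---|---|---|
| length | $c_k$ | $w_2$ | $c_*$ | $c_k$ | $g'+1$ |

Condition 1 of Proposition 3.4 is immediate from the list of exceptional rows. For condition 2, write $[k,l]=\{a_k,\dots,a_l\}$. The non-empty intersections are
$$\begin{aligned}
E_k\cap E_l&=\Omega([l,n],[k,n]^c,1,1)\quad(k<l), & F_k\cap F_l&=\Omega'([1,k],[1,l]^c,1,1)\quad(k<l),\\
E_k\cap C&=\Omega([k,n],\{a_*\},1,0), & F_k\cap C&=\Omega'([1,k],\varnothing,1,1),\\
E_k\cap E_*&=\Omega([k,n],\{a_*\},0,0), & C\cap E_*&=\Omega(\{a_*\},[1,n],0,1),\\
E_k\cap F_l&=\Omega([k,l],\varnothing,1,0)\quad(k\le l).
\end{aligned}$$
In each case (3.2) gives codimension equal to the distance in $T$.

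For condition 3, first put the rows of size $1$ first.

- The least matrix of $E_{k+1}$ has exceptional row $\{a_{k+1}\}$, so it lies in $E_k$.
- The greatest matrix of $F_k$ has exceptional row $\{a_k\}$, so it lies in $F_{k+1}$.
- The greatest matrix of $C$ has $g'+1$ rows $\{y\}$, so it lies in $E_*$.

With rows of size $2$ first, the least matrix of $C$ has $w_2$ rows $\{x,y\}$, so it lies in $E_1$. With rows of size $3$ first, the greatest matrix of $C$ has $c_*$ rows $\{x,y,a_*\}$, so it lies in $F_n$.

If $a_*$ is absent, then $T$ is a path. Otherwise its arms have lengths $(1,n,n)$ if $w_2>0$, and $(1,n-1,n)$ if $w_2=0$. The Dynkin cases are $D_4,E_6$ and $A_3,D_5,E_7$ respectively. ∎

**Proposition 3.7.** *Blocks of type (c) are Schurian-finite.*

*Proof.* First let $b_1=1$, and let $y$ be the largest column. By Theorem 3.3(i) we may add a row $\{y\}$, so we may assume that there is a row of size $1$. There are then $N-1$ simple modules.

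Add a full column $x$ on the left. The description above now applies with $w_1=g=0$ and $g'=-1$, and the indecomposable projectives are the $E(I)$ for the $N-1$ intervals $I$ of small columns adjacent to $y$. Arrange them in a path, with the left-hand intervals increasing and then the right-hand intervals decreasing. An edge between nested intervals $I'\subset I$ has length $c(I\setminus I')$, and the middle edge has length $w_2$.

The intersections are $\Omega(I',I^c,1,1)$ for $I'\subset I$, and $\Omega(I,I',1,0)$ for intervals on opposite sides. So conditions 1 and 2 of Proposition 3.4 hold.

For condition 3, put the rows of size $2$ first. The least matrix of a left-hand $E(I)$, or the greatest matrix of a right-hand one, has an exceptional row of size $2$. It therefore lies in the support for the next larger interval. The greatest matrix for the largest left-hand interval has an exceptional row of size $3$, and lies in the support for the largest right-hand interval, if there is one. Hence the block is Schurian-finite.

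A block with $w_2=1$ is obtained from $B((2^\ell);c_1,\dots,c_N,\ell-1)$ by deleting the last column. That block has $b_1=1$, so we are done. ∎

### 3.3 When a core block is Schurian-infinite

**Lemma 3.8.** *The following blocks are Schurian-infinite.*

| $r$ | $c$ | subgraph of edges |
|---|---|---|
| $(3,2)$ | $1^5$ | square 124/35, 134/25, 135/24, 125/34 |
| $(2,2,1)$ | $1^5$ | square 12/34/5, 13/24/5, 13/25/4, 12/35/4 |
| $(3,1,1)$ | $1^5$ | square 124/3/5, 134/2/5, 135/2/4, 125/3/4 |
| $(3,2,1)$ | $2,2,1,1$ | square 123/12/4, 123/14/2, 124/13/2, 124/12/3 |
| $(3,3,1)$ | $2,1,2,1,1$ | square 123/134/5, 123/135/4, 123/145/3, 124/135/3 |
| $(3,3,1)$ | $1,2,1,2,1$ | 124/235/4 joined to 123/245/4, 124/234/5, 124/245/3, 134/245/2 |

*Proof.* Each matrix is written row by row. Its rows are the columns of a semistandard tableau, so it labels a canonical basis vector $G$. For each listed edge, one end has coefficient $v$ in the canonical basis vector of the other. This is a short calculation with the algorithm of [LT], in which $f_i$ acts on a row with the factor $v$ raised to the total $h_i$-weight of the later rows. The two largest vectors required have ten terms each:
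$$G(123/145/3)=f_2f_1f_3(123/135/1+v\cdot135/123/1),$$
$$G(124/235/4)=f_3f_2f_4(124/234/2+v\cdot234/124/2).\qquad∎$$

By deletion, the following primitive blocks are therefore also Schurian-infinite:

- those of level two with $r_1,r_2\ge2$ and $N\ge5$;
- those with $r=(N-2,1,1)$ and $N\ge5$;
- the block with $r=(2,2,2)$ and $N=6$.

**Lemma 3.9.** *A primitive block with $r=(N-1,k,1)$, where $2\le k\le N-2$ and $N\ge5$, is Schurian-infinite.*

*Proof.* There are $k$ columns of sum $2$, and the others have sum $1$. By duality we may assume that at least three have sum $1$. Let $j$ be one of these, neither the first nor the last. Let $X$ consist of the matrices whose longest row misses $j$.

In such a matrix, every other column of sum $1$ is contained in every column other than $j$. By Lemma 2.1, we may slide one column of sum $1$ from each side until it is next to $j$, keeping $X$ nested.

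Let $B_0$ be obtained by changing these three sums to $2,1,0$. In every matrix of $B_0$ the three columns decrease under inclusion, so Lemma 2.3 applies with $J=\{j-1,j\}$. The block $B_0$ has the component $B((k,1);1^{k+1})$, which contains an edge. Also $\mathscr R^\nu(\alpha_{j-1}+\alpha_j)$ is a Brauer line with two simple modules. We therefore obtain a square of edges, whose projectives have the forms $f_{j-1}f_jP$ and $f_jf_{j-1}P$.

Each of these four characters meets $X$: move the entry of the longest row from $j$ to $j+1$, and the entry of another row from $j-1$ to $j$. By Lemma 2.1, the square is present in the original block. ∎

Now let $B$ be any primitive block. We record a dominant weight of a smaller module by the pair $(w',b')$, and say that $B$ *contains* it if $w'\le w$ and $b'\le b$. In that case Lemma 2.4 provides a divisor with rows $w'$ whose vector of least slacks is at least $b'$. This divisor has at least as many simple modules as the block $(w',b')$.

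The following pairs, written as a highest weight and a sum of simple roots, have at least two simple modules:
$$\langle s,t\rangle=(\varpi_s+\varpi_t,\ \alpha_s+\dots+\alpha_t)\quad(s<t),\qquad\langle t\rangle=(2\varpi_t,\ \alpha_{t-1}+2\alpha_t+\alpha_{t+1}).$$
By (2.1), every primitive block not of type (a), up to duality, contains one of them.

**Lemma 3.10.** *A primitive block is Schurian-infinite in each of the following cases.*

- *(A) It contains a sum of two pairs of the forms $\langle s,t\rangle$ or $\langle t\rangle$.*
- *(B) There are $2\le s<t\le N-2$ in $R$ with $b\ge2$ on $[s,t]$; or, for some $t$, we have $w_t\ge2$ and $(b_{t-2},\dots,b_{t+2})\ge(1,2,3,2,1)$.*
- *(C) $w_1\ge2$, and $b\ge2$ on $[1,t]$ for some $t\in R$ with $3\le t\le N-2$.*
- *(D) There are $s<k<t$ in $R$ with $t-s\ge3$.*

*Proof.* Case (A) follows from Lemma 2.4 and Theorem 3.3. In case (B) there is a level two divisor whose component has $r_1,r_2\ge2$ and $N\ge5$. In case (C) there is a divisor with component $B((t,1,1);1^{t+2})$.

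In case (D), take a divisor with rows $s,k,t$ whose vector $b$ is positive on $[s,t]$, and pass to the component containing this interval. If its shortest row has size at least $2$, then (2.1) gives $b\ge2$ between the two smaller row sizes, and (B) applies. The dual argument applies to the longest row. In the remaining case, Lemma 3.9 applies. ∎

*Proof of Theorem A.* The listed blocks are Schurian-finite by Section 3.2. A tensor product of two blocks with at least two simple modules each contains a square. A commutative local tensor factor does not affect Schurian-finiteness. This reduces the last sentence of the theorem to the first.

Let $B$ be primitive and Schurian-finite. We show that it is in the list, by induction on $N$ and up to duality and reversal. We first make an observation.

$(*)$ *If $t=\max R$ satisfies $3\le t\le N-2$ and $b_t>b_{t-1}\ge2$, then $R=\{N-2\}$.*

By convexity, $b_{t+1}<b_t$ and $b_{t+1}\ge N-t-1$. So $w_t\ge2$, and (B) forces $t=N-2$. Then $b_{t+1}\le b_t/2$, so $w_t\ge3$. If $R$ contained some $s<t$, then $B$ would contain $\langle s,t\rangle+\langle t\rangle$. This proves $(*)$.

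*Case 1: $R\subseteq\{1,N-1\}$.* Either $B$ is of type (a) or (b), or it contains $2\langle1,N-1\rangle$. This covers $N\le3$.

*Case 2: $2\in R\subseteq\{1,2\}$ and $N\ge4$.* Suppose that $b_1,w_2\ge2$; then also $b_2\ge2$. We must have $w_1\le1$, since otherwise $B$ contains $2\langle1,2\rangle$.

If $\ell\le3$, then $c=1^N$ and $r$ is $(2,2,1)$ or $(2,2,2)$, both of which are excluded. If $\ell\ge4$ and $w_1=1$, then $b_2\ge3$ and $B$ contains $\langle1,2\rangle+\langle2\rangle$. If $\ell\ge4$ and $w_1=0$, then $b_2\ge4$, and $B$ contains $2\langle2\rangle$ unless $b_3=1$. In that last case $N=4$, and the dual of $B$ has type (c).

*Case 3: $R\subseteq\{1,2,3\}$, $b_2=1$ and $N\ge4$.* The case $N=4$, $w_2=0$ has type (b), so we exclude it. Deleting or merging small columns keeps us in this family, and a deletion makes $w_2$ positive.

If $N=4$, then $B$ has a divisor with $r=(3,2,1)$. If $N=5$, it has one with $r=(3,3,1)$. Slack is additive, so these divisors have the same word as $B$. Lemma 3.8 therefore excludes the words $xxaa$, $xaxaa$ and $axaxa$.

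Write the word as $a^ixa^jxa^k$ with $i\le k$. If $k\ge2$, deleting and merging lead to $xxaa$ or $xaxaa$. If $i=k=1$ and $j\ge1$, merging leads to $axaxa$. The word $axxa$ is dual to $xaax$. The remaining words are decided by Proposition 3.6.

*Case 4: $b_k=1$ and $\max R=k+1$, where $3\le k\le N-3$.* We show that this cannot occur. Take a set of $k$ columns of slack $1$, and write the columns in it as $x$ and the others as $a$.

Deleting an $x$ shortens every row of size at least $k$. It produces a block with $b_{k-1}=1$ and $\max R=k$. Deleting an $a$ shortens some, but not all, rows of size $k+1$, and no others. It produces a block with $b_k=1$ and $k\in R$. Neither result has type (b).

By convexity, the only other listed blocks having $b_i=1$ for some $2\le i\le N-2$ are those of type (d), with $i=2$, and their duals, with $i=N-2$. By induction, then, each end letter of $B$ occurs exactly three times, and its other two occurrences are placed as in (d) after the deletion.

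So the first letter occupies the positions $\{1,2,N\}$, $\{1,2,N-1\}$ or $\{1,3,N\}$. The last letter occupies $\{1,N-1,N\}$, $\{2,N-1,N\}$ or $\{1,N-2,N\}$. Since $N\ge6$, no set in the first list is equal to, or disjoint from, a set in the second. This is a contradiction.

*Case 5: none of Cases 1–4 applies to $B$ or its dual.* By (D), either $|R|\le2$ or $R$ consists of three consecutive integers.

If $|R|\le2$, we may assume that $t=\max R$ satisfies $3\le t\le N-2$. Then $b_t\ge2$, and $b_{t-1}\ge2$ because Cases 3 and 4 do not apply. By $(*)$ we have $b_{t-1}\ge b_t$. Convexity now shows that $R=\{s,t\}$ with $s<t$, and that $b$ is weakly decreasing on $[s,t]$. If $s\ge2$, then (B) applies. If $s=1$, then $w_1\ge2b_1-b_2\ge2$, and (C) applies.

If $R=\{k-1,k,k+1\}$, then $b_k\ge2$ because Cases 3 and 4 do not apply. If $k\ge3$, then $b_{k-1}\ge2$ and (B) applies. So $k=2$, and dually $N=4$. If $w_2\ge2$, then $B$ contains $\langle1,2\rangle+\langle2,3\rangle$. If $w_2=1$, we may assume that $b_1\ge b_3$. Then (2.1) gives $b_1\ge b_2$ and $w_1\ge2$, so $B$ contains $\langle1,2\rangle+\langle1,3\rangle$. Each possibility contradicts Lemma 3.10. ∎

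### 3.4 When the block is not a core block

**Proposition 3.11.** *Let $3\le e<\infty$. Blocks of depth at least $2$ are Schurian-infinite. Blocks with $\Lambda=\ell\Lambda_i$ and $\mu^+=\Lambda-\delta$ are Schurian-finite.*

*Proof.* By Lemma 2.4, a block of depth at least $2$ has a level one divisor of weight at least $2$. This divisor is Schurian-infinite [ALS, LS], so Theorem 3.3 gives the first statement.

For the second, Lemma 2.2 applies with $J$ consisting of all residues other than $i$, and reduces us to $\mathscr R^{\ell\Lambda_i}(\delta)$. Each residue occurs once in $\delta$, so the dot on the strand of a given residue is central. The quotient by all dots is a quotient of $\mathscr R^{\Lambda_i}(\delta)$, which has finite representation type. ∎

We now turn to level two. By [F, Theorem 3.1], a block is a core block exactly when, for suitable charges, it contains a pair of cores whose abacus displays differ in at most one position on each runner. Let $O$ be the set of positions where they differ. Call a runner *odd* if it meets $O$ and *even* otherwise, and let $h$ be the number of even runners.

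The bipartitions in the block are obtained by redistributing the beads in $O$, with $n$ of them in one display and $m\ge n$ in the other. The block has defect $n$. For $n>0$ its component is $B((m,n);1^{m+n})$. If $n=0$, adding $e$ to one charge interchanges odd and even runners, and we choose the charges so that $h\ge e/2$.

**Proposition 3.12.** *Let $5\le e<\infty$. Let $B$ be a level two block of depth $1$ whose core block has $m>0$. Then $B$ is Schurian-infinite.*

*Proof.* There are three cases.

*Case 1: $h\ge3$.* Let $j$ be the position of the last bead on an even runner, chosen so that it is neither the least nor the greatest such position. Let $X$ consist of the bipartitions in $B$ obtained from the core block by redistributing the beads in $O\cup\{j,j+e\}$, with one bead in each of these positions.

Slide one even runner from each side until their last beads are in the positions immediately before and after $j$. These two runners have no gaps, and they are the same in both displays. So each of them is nested with every runner that it passes, including the runner of $j$, whose last bead it never reaches. Thus $X$ stays nested.

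Let $i,i+1$ be the residues between the three adjacent runners, and let $B_0$ have weight $\mu+\alpha_i+\alpha_{i+1}$. This is a core block with $n+1$ and $m+1$ in place of $n$ and $m$. Its first runner has an extra bead at $j-1+e$ in one display, and its third runner lacks the bead at $j+1$ in one display. So $B_0$ is killed by $e_i$ and $e_{i+1}$, and it contains an edge because $m+1\ge2$.

As in Lemma 3.9, we obtain a square whose projectives have the forms $f_if_{i+1}P$ and $f_{i+1}f_iP$. Making the moves $j-1+e\to j+e$ and $j\to j+1$, in either order, shows that each of their characters meets $X$. Now apply Lemma 2.1.

*Case 2: $h\in\{1,2\}$, or $h=0$ and $n\ge2$.* Here $n\ge1$ and $m\ge2$. Deform $q$ to $q(1+z)$, keeping the charges. The generic fibre has $e=\infty$, and $\operatorname{dec}$ preserves Specht classes.

If $h>0$, let $j$ be the last bead on an even runner, and put $\Pi=O\cup\{j,j+e\}$. If $h=0$, choose $x\in O$ and put $\Pi=(O\setminus\{x\})\cup\{x+e\}$. Redistributing the beads in $\Pi$, one in each position, gives a block $\tilde B$ of the generic fibre lying over $B$. Its component has row sums $(m+1,n+1)$ or $(m,n)$ respectively, so it is Schurian-infinite. By Corollary 3.2, it suffices to show that $\operatorname{dec}$ is injective on $G_0(\tilde B)$.

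This group, tensored with $\mathbb C$, is the zero weight space of a non-trivial irreducible $\mathfrak{sl}(\Pi)$-module. Consider the root vectors of $\mathfrak{sl}(\Pi)$ that make the following moves:

- $j+e\to y$ and $y\to j$ for $y\in O$, if $h>0$;
- $x+e\to y$ for $y\in O\setminus\{x\}$, if $h=0$.

On $G_0(\tilde B)$, each of them agrees with the sum of its translates by multiples of $e$, since the other translates act as zero. That sum is a root vector of $\widehat{\mathfrak{sl}}_e$, and it commutes with $\operatorname{dec}$.

Each of these moves leads to a core block. There $\operatorname{dec}$ is injective, since it is a surjection between groups of the same rank. So a vector in the kernel of $\operatorname{dec}$ is killed by all these root vectors. As it has weight zero, it is also killed by the opposite root vectors, and together they generate $\mathfrak{sl}(\Pi)$. The vector is therefore zero.

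*Case 3: $h=0$ and $n=1$.* For $u<y$ in $O$, consider the bipartition in which the first display contains $u$ and the bead at $y$ in the second display has been moved to $y+e$. Let $X$ be the set of these bipartitions.

Slide the runners together, preserving the order of $O$, until $O=\{1,\dots,e\}$. Runners through $x<x'$ in $O$ pass one another only when $x'$ is level with $x+ke$ for some $k\ge1$. They fail to be nested only if $k=1$ and one display contains $x+e$ but not $x'$. This would force $y=x<x'=u$. So $X$ stays nested.

Apply Lemma 2.3, with $J$ acting within each row of the abacus. For $B_0$ take the defect zero block whose displays have, apart from all non-positive positions, beads at $\{1\}$ and at $\{1,\dots,e-2,1+e\}$. Then $\mathscr R^\nu(\gamma)=B((e-2,1,1);1^e)$. Its two rows of size $1$ record $u$ and $y$.

Since $e\ge5$, this block contains the square in the third line of Lemma 3.8, with $6,\dots,e$ appended to the longest row. All four labels have $u<y$, so the four simple modules are composition factors of Specht modules indexed by $X$. Lemma 2.1 completes the proof. ∎

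*Proof of Theorem B.* The stated blocks are Schurian-finite by Proposition 3.11. Let $B$ be any other block of positive depth. By the same proposition we may assume that $\ell\ge2$.

If $\Lambda$ involves $\Lambda_i$ and $\Lambda_j$ with $i\ne j$, apply Lemma 2.4 with $\mu'=\Lambda_i+\Lambda_j-\delta$. Otherwise $\Lambda=\ell\Lambda_i$ and $\mu^+\le\Lambda-\delta-\alpha_i$, and we apply it with $\mu'=2\Lambda_i-\delta-\alpha_i$. In both cases $B$ has a level two divisor which either has depth at least $2$ or satisfies the hypothesis of Proposition 3.12. This divisor is Schurian-infinite, and hence so is $B$ by Theorem 3.3. ∎

Corollary C follows, because the primitive level two blocks listed in Theorem A are those with $n=1$ and the one with $n=m=2$.

**Remark.** If the cyclotomic parameters are non-zero and lie in several $q$-orbits, then [DM] expresses each block, up to Morita equivalence, as a tensor product of blocks treated above. A block with one simple module is Morita equivalent to a commutative algebra. So the tensor product is Schurian-finite exactly when every factor is, and at most one factor has more than one simple module.
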